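\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thma}{Theorem \ref{T:main}}
\numberwithin{equation}{section}

\begin{document}
\title{The smallest compact hyperbolic Coxeter $5$--polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Makarov's prism is the unique compact Coxeter polytope of least volume in hyperbolic $5$--space, with no assumption of arithmeticity. We also find the next three polytopes in order of volume, the last of which is the smallest non-arithmetic one.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Siegel's problem asks for the hyperbolic $n$--orbifolds of least volume. For compact orbifolds it was solved by Siegel when $n=2$ \cite{Siegel}, and by Gehring, Marshall and Martin when $n=3$ \cite{GM,MM}. The smallest cusped orbifolds are known for $n\le 9$ \cite{Hild}. Work on compact orbifolds of higher dimension has concentrated on arithmetic ones, for which there is a volume formula \cite{Bel,BE}. In dimension five, Emery and Kellerhals found the three smallest compact orientable arithmetic orbifolds and showed that all three come from Coxeter prisms \cite{EK}.

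This raises the question of whether those prisms are the smallest of all compact Coxeter $5$--polytopes. Five is the first dimension with no compact Coxeter simplex. The compact Coxeter $5$--polytopes have not been classified, and they fall into infinitely many commensurability classes \cite{BDR}. Bredon and Kellerhals proved that the first of the three prisms minimizes the growth rate of the reflection group \cite{BK}, but to our knowledge the question for volume has remained open. This paper answers it. Orbifolds whose groups are not generated by reflections are not treated here.

For $m=3,4$, let $Q_m$ be the compact prism obtained by truncating the Coxeter simplex $[5,3,3,3,m]$ at its hyperideal vertex. The prism $Q_3$ is due to Makarov \cite{Makarov}. Both prisms have the simplex $[5,3,3,3]$ as a base, and we write $Q_{m,m'}$ for the union of $Q_m$ and $Q_{m'}$ along it. Our result is the following.

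\begin{theorem}\label{T:main}
Up to isometry, exactly four compact Coxeter polytopes in $\HH^5$ have volume at most $0.0028$. In increasing order of volume they are $Q_3$, $Q_{3,3}$, $Q_4$ and $Q_{3,4}$. In particular, $Q_3$ is the unique smallest compact Coxeter $5$--polytope. The unique smallest non-arithmetic one is $Q_{3,4}$.
\end{theorem}

The four volumes are $0.000767\dots$, $0.001534\dots$, $0.001984\dots$ and $0.002751\dots$.

The proof needs no bound on the number of facets. A polytope of small volume has a small inscribed ball, and this forces the facets touching the ball to include one of sixteen configurations. Each configuration cuts out a totally geodesic Coxeter simplex inside the polytope. A tube about that simplex already has too much volume, unless the polytope contains the simplex $[5,3,3,3]$. In that case we cut along the simplex and identify the pieces. Section~\ref{S:background} fixes notation and collects the results we quote. Section~\ref{S:volumes} contains the volume estimates, and Theorem~\ref{T:main} is deduced from them in Section~\ref{S:proof}.

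\section{Background and Definitions}\label{S:background}

Our general reference for Coxeter polytopes is Vinberg's survey \cite{Vinberg}.

We regard $\HH^5$ as the set of future vectors $x\in\RR^{5,1}$ with $\ip xx=-1$, and put $|v|=|\ip vv|^{1/2}$. Future timelike vectors satisfy
\begin{equation}\label{E:reverse}
-\ip u{u'}\ge |u||u'|,\qquad |u+u'|\ge |u|+|u'|.
\end{equation}

Throughout, $P$ is a compact \emph{Coxeter polytope} in $\HH^5$, meaning that its dihedral angles have the form $\pi/m$ with $m\ge2$ an integer. If $\Sigma$ is its set of outward unit normals, then
$$P=\{x\in\HH^5:\ip xe\le0\text{ for all }e\in\Sigma\}.$$
By compactness, a nonzero vector whose product with every $e\in\Sigma$ is nonpositive is future timelike.

The \emph{weight} of two distinct normals $e,f$ is $-\ip ef$. It is $\cos(\pi/m)$ if their facets meet at angle $\pi/m$, in which case $m$ is the \emph{label} of the pair. It is greater than $1$ if the facets are disjoint. The three smallest possible nonzero weights are therefore $1/2$, $1/\sqrt2$ and $\cos(\pi/5)$. We view $\Sigma$ and its subsets as Coxeter diagrams, joining two nodes when their weight is nonzero. A path with labels $p,q,\dots$ is written $[p,q,\dots]$ and a cycle is written $(p,q,\dots)$. A final $3^{1,1}$ denotes a fork with both labels $3$. We write $\det T$ for the Gram determinant of $T\subset\Sigma$, and call $T$ \emph{elliptic} if its Gram matrix is positive definite.

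\begin{theorem}[Vinberg \cite{Vinberg}, Lann\'er \cite{Lanner}]\label{T:vinberg}
The diagram $\Sigma$ has the following properties.
\begin{enumerate}
\item An elliptic subdiagram with $k$ nodes determines a face of codimension $k$. Its reflections generate a finite group, and its half-spaces cut out a fundamental chamber for that group.
\item No subdiagram is an affine Coxeter diagram.
\item A minimal non-elliptic subdiagram is either a pair of weight greater than $1$, or the diagram of a compact hyperbolic Coxeter simplex of dimension $2$, $3$ or $4$.
\end{enumerate}
\end{theorem}

The subdiagrams in (3) are the \emph{Lann\'er diagrams}. Let $L=\{e_1,\dots,e_k\}$ be one of them. Its span $U$ has signature $(k-1,1)$, and the half-spaces of $L$ cut out a compact simplex $\Delta_L$ in $\HH^5\cap U$. Define the \emph{dual basis} $\omega_1,\dots,\omega_k$ of $U$ by $\ip{\omega_i}{e_j}=-\delta_{ij}$. These vectors are positive multiples of the vertices of $\Delta_L$, so they are future timelike, and Cramer's rule gives
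\begin{equation}\label{E:dual}
|\omega_i|^2=\frac{\det(L\setminus e_i)}{|\det L|}.
\end{equation}
Set $\mu(L)=\frac14\min_i|\omega_i|^2$.

Table~\ref{Tab} lists two Lann\'er diagrams with three nodes and all those with four or five. The volumes in dimensions three and four are from \cite{JKRT}. The recurring entries in the fourth column are $\det H_3=(3-\sqrt5)/8$ and $\det H_4=(7-3\sqrt5)/32$, where $H_3=[5,3]$ and $H_4=[5,3,3]$.

\begin{table}[ht]
\begin{tabular}{lllll}
$L$ & $\Vol(\Delta_L)$ & $|\det L|$ & $\min\det(L\setminus e_i)$ & $\mu(L)$\\ \hline
$[7,3]$ & $\pi/42$ & $0.061745$ & $0.188255$ & $0.762$\\
$[5,4]$ & $\pi/20$ & $0.154508$ & $0.345492$ & $0.559$\\ \hline
$[5,3,4]$ & $0.03588$ & $0.077254$ & $0.095492$ & $0.309$\\
$[3,5,3]$ & $0.03905$ & $0.092008$ & $0.095492$ & $0.259$\\
$[5,3^{1,1}]$ & $0.07177$ & $0.154508$ & $0.095492$ & $0.154$\\
$(3,3,3,4)$ & $0.08577$ & $0.239277$ & $0.25$ & $0.261$\\
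$[5,3,5]$ & $0.09332$ & $0.130636$ & $0.095492$ & $0.182$\\
$(3,3,3,5)$ & $0.20528$ & $0.380636$ & $0.095492$ & $0.062$\\
$(3,4,3,4)$ & $0.22222$ & $0.4375$ & $0.25$ & $0.142$\\
$(3,4,3,5)$ & $0.35865$ & $0.550785$ & $0.095492$ & $0.043$\\
$(3,5,3,5)$ & $0.50213$ & $0.645390$ & $0.095492$ & $0.036$\\ \hline
$[5,3,3,3]$ & $\pi^2/10800$ & $0.014754$ & $0.009119$ & $0.154$\\
$[5,3,3,4]$ & $17\pi^2/21600$ & $0.038627$ & $0.009119$ & $0.059$\\
$[5,3,3^{1,1}]$ & $17\pi^2/10800$ & $0.077254$ & $0.009119$ & $0.029$\\
$[5,3,3,5]$ & $13\pi^2/5400$ & $0.053381$ & $0.009119$ & $0.042$\\
$(3,3,3,3,4)$ & $11\pi^2/4320$ & $0.150888$ & $0.0625$ & $0.103$
\end{tabular}
\medskip
\caption{Lann\'er diagrams. Decimals in the second and last columns are rounded down.}\label{Tab}
\end{table}

We will need coordinates for the prisms. Let $\phi=(1+\sqrt5)/2$. Take $L=[5,3,3,3]$, numbered along the path so that $e_1,e_2$ have label $5$, and let $n$ be a unit vector orthogonal to $L$. Then $e_5=\frac12\omega_4-\omega_5$. This relation and \eqref{E:dual} give
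\begin{equation}\label{E:5333}
|\omega_5|^2=\frac1\phi,\quad |\omega_4|^2=4\phi,\quad -\ip{\omega_4}{\omega_5}=2\phi,\quad |\omega_i|^2>17\ \text{ for }i\le3.
\end{equation}
For $m=3,4$, define a unit vector
$$f_m=\cos(\pi/m)\,\omega_5+(\cosh r_m)\,n,\qquad \sinh r_m=\cos(\pi/m)/\sqrt\phi.$$
The prism $Q_m$ has normals $e_1,\dots,e_5,f_m,-n$. The polytope $Q_{m,m'}$ has normals $e_1,\dots,e_5,f_m$ and the reflection of $f_{m'}$ in $n^\perp$. The last two have weight $\cosh(r_m+r_{m'})$, so $Q_{m,m'}$ is a Coxeter polytope.

\begin{theorem}[\cite{Makarov,Kap,EK}]\label{T:prisms}
The prisms $Q_3$ and $Q_4$ are compact, with
$$\Vol(Q_3)=0.00076729\dots,\qquad \Vol(Q_4)=0.00198469\dots.$$
The reflection groups of $Q_3$, $Q_{3,3}$ and $Q_4$ are arithmetic.
\end{theorem}

Finally, we use the solution of Siegel's problem in dimension three.

\begin{theorem}[\cite{GM,MM}]\label{T:GMM}
Every orientable hyperbolic $3$--orbifold has volume greater than $0.039$. Hence every Coxeter polyhedron in $\HH^3$ has volume greater than $0.0195$.
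\end{theorem}

\section{On volumes of Coxeter polytopes}\label{S:volumes}

The goal of this section is Proposition~\ref{P:5333}, which says that the diagram of any sufficiently small polytope contains $[5,3,3,3]$. It rests on two estimates, one for tubes and one for inscribed balls. Bounding volume by tubes about totally geodesic subspaces is a standard method (see \cite{Miyamoto,GM}). For Coxeter polytopes the radius of the tube can be read from the diagram.

Let $U\subset\RR^{5,1}$ be a subspace containing a timelike vector, and let $q=\dim U^\perp$. Each point of $\HH^5$ has a unique expression
$$x=\frac{y+z}{\sqrt{1-|z|^2}},\qquad y\in\HH^5\cap U,\quad z\in U^\perp,\quad |z|<1.$$
In these coordinates the volume element is $(1-|z|^2)^{-3}\,dy\,dz$. Let $B_q(R)$ be the integral of $(1-|z|^2)^{-3}$ over $|z|\le\tanh R$. Substituting $|z|=\tanh t$ shows that
\begin{equation}\label{E:B}
B_1(R)\ge2\sinh R,\quad B_2(R)=\frac\pi2(\cosh^4R-1),\quad B_3(R)\ge\frac{4\pi}3\sinh^3R.
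\end{equation}

Write a normal as $e=u_e+w_e$ with $u_e\in U$ and $w_e\in U^\perp$. Its half-space is given by
\begin{equation}\label{E:half}
\ip z{w_e}\le-\ip y{u_e}.
\end{equation}
Suppose that $u_e$ is future timelike. Since $|w_e|^2-|u_e|^2=1$, we may define $R_e>0$ by
$$\sinh R_e=|u_e|,\qquad \cosh R_e=|w_e|.$$
By \eqref{E:reverse}, the inequality \eqref{E:half} then holds for every $y$ as soon as $|z|\le\tanh R_e$.

Now let $U$ be the span of a Lann\'er diagram $L\subset\Sigma$. The set $L^\perp=\Sigma\cap U^\perp$ lies in a positive definite space, so it contains no Lann\'er diagram and is elliptic. Let $W_L$ be the finite group generated by the reflections in $L^\perp$. We call the normals outside $L\cup L^\perp$ the \emph{neighbors} of $L$. If a neighbor $e$ has weights $\gamma_1,\dots,\gamma_k$ with the nodes of $L$, then $u_e=\sum\gamma_i\omega_i$ is future timelike and
\begin{equation}\label{E:radius}
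\sinh R_e\ge\sum\gamma_i|\omega_i|\ge\sqrt{\mu(L)}.
\end{equation}
Let $R_L$ be the minimum of $R_e$ over the neighbors. There is at least one neighbor because $P$ is compact.

\begin{lemma}\label{L:tube}
If $L\subset\Sigma$ is a Lann\'er diagram with $k$ nodes, then
$$\Vol(P)\ge\frac{\Vol(\Delta_L)\,B_{6-k}(R_L)}{|W_L|}.$$
\end{lemma}

\begin{proof}
Take $y\in\Delta_L$, and take $z$ in the chamber of $W_L$ with $|z|\le\tanh R_L$. These three conditions imply \eqref{E:half} for the normals in $L$, the normals in $L^\perp$ and the neighbors, respectively. The resulting subset of $P$ has the stated volume.
\end{proof}

A similar tube about a face of codimension two bounds the labels. The fact that this face is a Coxeter polyhedron is a case of an observation of Borcherds (see \cite{Allcock}), and we include the short argument.

\begin{lemma}\label{L:labels}
If $\Sigma$ has a label $m\ge8$, then $\Vol(P)>0.0036$.
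\end{lemma}

\begin{proof}
Let $e_1,e_2$ have label $m$, let $U$ be their orthogonal complement, and let $F=P\cap U$ be the corresponding $3$--dimensional face. Suppose another normal $e$ has weights $\gamma_1,\gamma_2$ with $e_1,e_2$, not both zero. Then
\begin{equation}\label{E:dihedral}
|w_e|^2=\frac{\gamma_1^2+\gamma_2^2+2\gamma_1\gamma_2\cos(\pi/m)}{\sin^2(\pi/m)}\ge\frac1{4\sin^2(\pi/m)}>1.
\end{equation}
So $u_e$ is timelike, and it is future because $\ip y{u_e}\le0$ for $y\in F$. In particular, the half-space of $e$ contains $\HH^5\cap U$. It follows that $F$ is cut out by the normals lying in $U$. Thus $F$ is a Coxeter polyhedron, and $\Vol(F)>0.0195$ by Theorem~\ref{T:GMM}.

Define $R$ by $\cosh R=1/(2\sin(\pi/m))$. The polytope $P$ contains all points with $y\in F$, $|z|\le\tanh R$ and $z$ in the sector of angle $\pi/m$ bounded by $e_1^\perp$ and $e_2^\perp$. Hence
$$\Vol(P)>0.0195\cdot\frac{\pi}{4m}(\cosh^4R-1).$$
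For $m=8$, the factor multiplying $0.0195$ exceeds $0.187$. For $m\ge9$, it is at least $\frac{\pi}{4m}((m/2\pi)^4-1)$, which increases with $m$ and exceeds $0.27$ at $m=9$.
\end{proof}

We turn to inscribed balls. Recall that for $x\in P$, the number $-\ip xe$ is the hyperbolic sine of the distance from $x$ to $e^\perp$.

\begin{lemma}\label{L:ball}
If some $x\in P$ satisfies $-\ip xe\ge1/5$ for all $e\in\Sigma$, then $\Vol(P)>0.004$.
\end{lemma}

\begin{proof}
Take $U=\RR x$, so that $z$ is the coordinate in the Klein model centered at $x$. Hyperbolic volume is at least Euclidean volume in this model. With $s_e=-\ip xe$, the half-space of $e$ is $\ip z{w_e}\le s_e$. Its boundary is at Euclidean distance $s_e/\sqrt{1+s_e^2}\ge t$ from the origin, where $t=1/\sqrt{26}$.

Suppose $z$ lies outside the half-spaces of two different normals $e,f$, and put $b=s_e+s_f\ge2/5$. Then $\ip z{w_e+w_f}>b$, while
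$$|w_e+w_f|^2=\ip{e+f}{e+f}+b^2\le2+b^2.$$
Therefore $|z|^2>b^2/(2+b^2)\ge2/27$. So the half-spaces remove pairwise disjoint caps from the Euclidean ball of radius $\rho=\sqrt{2/27}$.

Consider one such cap, of angular radius $\theta$, so that $\cos\theta\ge t/\rho$. The sector of the ball subtended by it has volume
$$\frac{2\pi^2}5\rho^5\int_0^\theta\sin^3\alpha\,d\alpha\le\frac{\pi^2}{10}\rho^5\,\frac{\sin^4\theta}{\cos\theta}.$$
Removing the cap leaves a cone of volume $\frac{\pi^2}{10}\rho^5\sin^4\theta\cos\theta$, which is at least $\cos^2\theta$ times the volume of the sector. The sectors have disjoint interiors, so $P$ contains at least the fraction $t^2/\rho^2$ of the ball. This gives
$$\Vol(P)\ge\frac{8\pi^2}{15}\,t^2\rho^3=0.00408\dots.\qedhere$$
\end{proof}

The inradius of a truncated simplex can be computed from its Gram matrix \cite{Jacquemet}. For a general polytope, we bound it using the Gram matrix of the facets that touch a largest inscribed ball.

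\begin{lemma}\label{L:table}
If $\Vol(P)\le0.0028$, then $\Sigma$ contains one of the diagrams in Table~\ref{Tab}.
\end{lemma}

\begin{proof}
Choose $x\in P$ to maximize $\min_e(-\ip xe)$. Let $s>0$ be the maximum, and let $S=\{e\in\Sigma:-\ip xe=s\}$. By Lemma~\ref{L:ball}, $s<1/5$. Every vector $v$ satisfies $-\ip vv\le\ip vx^2$. Hence if $v=\sum_{e\in S}c_ee$, with the $c_e$ nonnegative and not all zero, then
\begin{equation}\label{E:test}
-\ip vv<\frac1{25}\Big(\sum c_e\Big)^2.
\end{equation}

The projections $e-sx$ of the elements of $S$ to $x^\perp$ contain $0$ in their convex hull. Otherwise some tangent direction at $x$ would increase $-\ip xe$ for every $e\in S$. So there are $a_e\ge0$ with $\sum a_e=1$ and
$$\sum_{e\in S}a_ee=sx.$$
Since $x$ is timelike, $S$ is not elliptic, and it contains a Lann\'er diagram $L$. If $L$ has four or five nodes, it is in the table.

Suppose that $L=\{e_1,e_2\}$. We claim that some node of $S\setminus L$ is joined to $L$. If not, then $v'=\sum_{e\in S\setminus L}a_ee$ lies in the positive definite orthogonal complement of $L$. But $\ip{v'}{v'}=s\ip{v'}x\le0$, so $v'=0$ and $x$ lies in the span of $L$. Every $e\in S\setminus L$ then has $\ip xe=0$, which forces $S=L$. Moving $x$ a small distance $\tau$ orthogonally to the span of $L$ multiplies both $-\ip x{e_1}$ and $-\ip x{e_2}$ by $\cosh\tau$. This contradicts the choice of $x$ and proves the claim. We may thus assume that $e_3\in S\setminus L$ is joined to $e_2$. For $v=9e_1+10e_2+4e_3$ we find
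$$-\ip vv\ge-197+180+40=23>\frac{23^2}{25},$$
contrary to \eqref{E:test}.

It remains to consider $L=\{e_1,e_2,e_3\}$. If $L$ is a cycle, then one of its labels is at least $4$. The vector $v=e_1+e_2+e_3$ has $-\ip vv\ge\sqrt2-1>9/25$, again contrary to \eqref{E:test}. So $L=[p,p']$ with $p\ge p'$ and $1/p+1/p'<1/2$. By Lemma~\ref{L:labels}, $p\le7$. Unless $L$ is $[7,3]$ or $[5,4]$, we have either $p\ge6$ and $p'\ge4$, or $p=p'=5$. In these cases $v=4e_1+5e_2+3e_3$ satisfies
$$-\ip vv=40\cos(\pi/p)+30\cos(\pi/p')-50>5.8>\frac{12^2}{25},$$
which is impossible.
\end{proof}

We can now apply Lemma~\ref{L:tube} to the rows of the table.

\begin{proposition}\label{P:5333}
If $\Vol(P)\le0.0028$, then $\Sigma$ contains $[5,3,3,3]$.
\end{proposition}

\begin{proof}
Assume that it does not. By Lemma~\ref{L:table}, $\Sigma$ contains another diagram $L$ from the table, and by Lemma~\ref{L:labels} all labels are at most $7$. We show in each case that $\Vol(P)>0.0028$, using Lemma~\ref{L:tube} together with \eqref{E:B} and \eqref{E:radius}.

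\smallskip
\emph{Three nodes.} Here $W_L$ has rank at most $3$. If $L^\perp\ne H_3$, the bound on labels gives $|W_L|\le48$. For both triangles,
$$\Vol(P)\ge\frac1{48}\cdot\frac{4\pi}3\,\mu(L)^{3/2}\,\Vol(\Delta_L)>0.004.$$

Suppose that $L^\perp=H_3$, so that $|W_L|=120$ and $L^\perp$ spans $U^\perp$. The dual basis $\eta_1,\eta_2,\eta_3$ of $L^\perp$ has nonnegative inner products. In a suitable order, its squared lengths are $3.618\dots$, $7.854\dots$ and $10.472\dots$. For a neighbor $e$, the coefficients of $w_e$ in this basis are weights. Since $|w_e|>1$, we have $w_e\neq\frac12\eta_1$. Therefore
$$|w_e|^2\ge\min\{\tfrac12|\eta_1|^2,\ \tfrac14|\eta_2|^2\}>1.809,$$
and so $\sinh^2R_L>0.809$. For $L=[5,4]$ this gives $\Vol(P)>0.0039$.

For $L=[7,3]$, one of the numbers $|\omega_i|^2$ is $3.048\dots$ and the others exceed $12$. The only possible value of $|u_e|^2$ below $1.52$ is thus $\frac14\cdot3.048\dots$, which is less than $0.809$. Hence $\sinh^2R_L\ge1.52$ and $\Vol(P)>0.0048$.

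\smallskip
\emph{Four nodes.} Now $W_L$ has rank at most $2$. All nine diagrams satisfy $(2\mu(L)+\mu(L)^2)\Vol(\Delta_L)>0.0228$. If $|W_L|\le12$, it follows that
$$\Vol(P)>\frac\pi{24}\cdot0.0228>0.0029.$$
Otherwise $L^\perp$ is a pair with label $7$, and it spans $U^\perp$. Every neighbor has $w_e\ne0$, so the computation in \eqref{E:dihedral} applies with $m=7$. It gives $\cosh^4R_L>1.76$, and so
$$\Vol(P)>\frac\pi{28}\cdot0.76\cdot0.03588>0.003.$$

\smallskip
\emph{Five nodes.} Here $|W_L|\le2$, so $\Vol(P)\ge\Vol(\Delta_L)\sinh R_L$. For $[5,3,3,5]$ and $(3,3,3,3,4)$, the bound \eqref{E:radius} makes this greater than $0.004$.

Let $L=[5,3,3,4]$, numbered along the path from the end with label $5$. Then $|\omega_5|^2>0.236$ and $|\omega_i|^2>2.4$ for $i\le4$. A neighbor joined only to $e_5$ cannot have label $3$ or $4$ with it, since this would produce the affine diagram $[3,3,4,3]$ or $[4,4]$. Its weight is therefore at least $\cos(\pi/5)$. Hence $\sinh R_L>0.39$ and $\Vol(P)>0.003$.

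Finally, let $L=[5,3,3^{1,1}]$, with $e_4,e_5$ the ends of the fork. Then $|\omega_4|^2=|\omega_5|^2>0.118$ and $|\omega_i|^2>3$ for $i\le3$. A neighbor with $u_e=\frac12\omega_4$ or $u_e=\frac12\omega_5$ would produce a subdiagram $[5,3,3,3]$. Every other neighbor has $|u_e|\ge|\omega_4|/\sqrt2>0.24$. Hence $\Vol(P)>0.0037$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

By Proposition~\ref{P:5333}, a small polytope contains a totally geodesic copy of the simplex $[5,3,3,3]$. We cut along it and bound the volume of each side in terms of its geodesic base. For the corresponding techniques in dimension three, see Miyamoto \cite{Miyamoto} and Atkinson and Rafalski \cite{AR}. A tube of constant radius is no longer enough, so we keep track of the height of each side above the simplex.

\begin{thma}
Up to isometry, exactly four compact Coxeter polytopes in $\HH^5$ have volume at most $0.0028$. In increasing order of volume they are $Q_3$, $Q_{3,3}$, $Q_4$ and $Q_{3,4}$. In particular, $Q_3$ is the unique smallest compact Coxeter $5$--polytope. The unique smallest non-arithmetic one is $Q_{3,4}$.
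\end{thma}

\begin{proof}
Suppose that $\Vol(P)\le0.0028$. By Proposition~\ref{P:5333}, $\Sigma$ contains $L=[5,3,3,3]$. We use the notation of \eqref{E:5333}, and write $\Delta=\Delta_L$ and
$$P^\pm=\{x\in P:\pm\ip xn\ge0\}.$$
The two signs play symmetric roles, so it suffices to describe $P^+$.

\begin{lemma}\label{L:side}
If $P^+$ has nonempty interior, then $P^+=Q_3$, $P^+=Q_4$ or $\Vol(P^+)>0.0028$.
\end{lemma}

\begin{proof}
The hypothesis implies that $n\notin\Sigma$. Each neighbor of $L$ has $w_e=\pm(\cosh R_e)n$. Let $\Sigma^+$ be the set of neighbors with the plus sign. The others impose no condition on the side $\ip xn\ge0$. Writing $z=tn$, we see from \eqref{E:half} that $P^+$ is the region
\begin{equation}\label{E:height}
y\in\Delta,\qquad 0\le t\le h(y)=\min_{e\in\Sigma^+}\tanh R_e\cdot\cosh d\big(y,u_e/|u_e|\big).
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $\Sigma^+$ contains $f_m$ for $m=3$ or $4$.} Any other element of $\Sigma^+$ would have nonpositive product with all of $e_1,\dots,e_5,f_m,-n$. Since $Q_m$ is compact, such a vector is timelike and cannot be a normal. So $\Sigma^+=\{f_m\}$ and $P^+=Q_m$.

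\smallskip
\emph{Case 2: some $e\in\Sigma^+$ has $u_e=\frac12\omega_4$.} By \eqref{E:5333} and the equality $\cosh r_4=\phi/\sqrt2$,
$$e=\tfrac12\omega_4+\phi n=e_5+\sqrt2f_4.$$
The reflection $\sigma$ in $f_4^\perp$ fixes $e_1,\dots,e_4$ and exchanges $e_5$ with $e$. Consider the basis $T=L\cup\{e\}$ of $\RR^{5,1}$ and the $\sigma$--invariant set
$$K=\{x\in\HH^5:\ip xf\le0\text{ for all }f\in T,\ \ip xn\ge0,\ \ip x{\sigma n}\ge0\}.$$

Deleting $e_1$, $e_2$, $e_3$ or $e_4$ from $T$ leaves the elliptic diagram $D_5$, $A_1\times D_4$, $I_2(5)\times A_3$ or $H_3\times A_1\times A_1$, respectively. The corresponding four vectors of the basis dual to $T$ are therefore positive multiples of vertices of $P$. The remaining two are $-n/\phi$ and $-\sigma n/\phi$. All six have nonpositive product with every point of $K$. Each normal in $\Sigma\setminus T$ is a nonnegative combination of them, because its coefficients are weights. Hence $K\subset P^+$.

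The identities $e=e_5+\sqrt2f_4$ and $\sigma n=n-\sqrt2\phi f_4$ show that $Q_4\subset K$. Then $\sigma Q_4\subset K$ as well, and the two prisms lie on opposite sides of $f_4^\perp$. So $\Vol(P^+)\ge2\Vol(Q_4)>0.0039$.

\smallskip
\emph{Case 3: neither of the above holds.} Let $e\in\Sigma^+$, and write $u_e=\sum\gamma_i\omega_i$. If $u_e$ is a multiple of $\omega_5$, then $\gamma_5\ge\cos(\pi/5)$. This gives $|u_e|^2\ge\phi/4$ and $\tanh R_e>0.5366$. If it is not, then one of the following holds:
\begin{enumerate}
\item $\gamma_i\ge1/2$ for some $i\le3$;
\item $\gamma_4\ge1/\sqrt2$;
\item $\gamma_4\ge1/2$ and $\gamma_5\ge1/2$.
\end{enumerate}
In each case \eqref{E:5333} gives $|u_e|^2\ge2\phi$, so $\tanh R_e>0.87>0.5366\,\phi$. Let $v=\omega_5/|\omega_5|$ and $c(y)=\cosh d(y,v)$. From \eqref{E:height} we obtain
\begin{equation}\label{E:lower}
h(y)\ge0.5366\min\{c(y),\phi\}.
\end{equation}

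Next we find the distribution of $c$ on $\Delta$. The vertex $v$ has $-\ip v{e_5}=\sqrt\phi$, so its distance from $e_5^\perp$ has hyperbolic cosine $\phi$. Consequently $\Delta'=\{y\in\Delta:c(y)\le\phi\}$ is the intersection of a $4$--dimensional ball about $v$ with a chamber of the group $H_4$, which has order $14400$. Since $\Vol(\Delta)=\pi^2/10800$,
$$\frac{\Vol(\Delta')}{\Vol(\Delta)}=\frac{10800}{\pi^2}\cdot\frac{2\pi^2}{14400}\int_1^\phi(c^2-1)\,dc=\frac{3-\phi}2=0.69098\dots.$$
The mean of $c$ over $\Delta'$ is
$$\frac{\int_1^\phi c(c^2-1)\,dc}{\int_1^\phi(c^2-1)\,dc}=\frac{3\phi^2}{4(3-\phi)}=1.4208\dots.$$
By \eqref{E:lower}, the mean of $h$ over $\Delta'$ exceeds $0.762$, and $h>0.868$ on $\Delta\setminus\Delta'$.

The volume of $P^+$ is the integral over $\Delta$ of $J(h(y))$, where
$$J(h)=\int_0^h\frac{dt}{(1-t^2)^3}=\frac h{4(1-h^2)^2}+\frac{3h}{8(1-h^2)}+\frac38\tanh^{-1}h.$$
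This function is increasing and convex, with $J(0.762)>2.13$ and $J(0.868)>5.38$. Jensen's inequality on $\Delta'$ now gives
$$\Vol(P^+)>\frac{\pi^2}{10800}\,(0.69\cdot2.13+0.309\cdot5.38)>0.00286.\qedhere$$
\end{proof}

We return to the proof of the theorem. If only one of $P^+$ and $P^-$ has nonempty interior, Lemma~\ref{L:side} shows that $P$ is isometric to $Q_3$ or $Q_4$. If both do, then $P$ is isometric to $Q_{3,3}$, $Q_{3,4}$ or $Q_{4,4}$. By Theorem~\ref{T:prisms},
$$\Vol(Q_3)<\Vol(Q_{3,3})<\Vol(Q_4)<\Vol(Q_{3,4})<0.0028<\Vol(Q_{4,4}).$$
This proves the classification.

The first three polytopes are arithmetic by Theorem~\ref{T:prisms}. Gluing prisms along a common base is a known source of non-arithmetic polytopes (see \cite{BDR}), and we check the case of $Q_{3,4}$ directly. By Vinberg's criterion \cite{Vinberg}, if a Coxeter polytope is arithmetic, then any Galois conjugation that moves a cyclic product of its Gram matrix takes that matrix to a positive semidefinite one. In $Q_{3,4}$, the node $e_5$ and the two neighbors of $L$ form a cycle, and the product of its weights is
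$$\frac{\cosh(r_3+r_4)}{2\sqrt2}=\frac1{8\phi}+\frac\phi4\cosh r_3.$$
The number $\cosh^2r_3=(7+\sqrt5)/8$ has norm $11/16$, so it is not a square in $\QQ(\sqrt5)$. Hence some conjugation fixes $\QQ(\sqrt5)$ and moves this cyclic product. It fixes the Gram matrix of $L$, which is indefinite. Therefore $Q_{3,4}$ is not arithmetic, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allcock} D.~Allcock, \emph{Infinitely many hyperbolic Coxeter groups through dimension 19}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{AR} C.~K. Atkinson and S.~Rafalski, \emph{The smallest Haken hyperbolic polyhedra}, arXiv:1108.4621.

\bibitem{Bel} M.~Belolipetsky, \emph{On volumes of arithmetic quotients of $SO(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 749--770.

\bibitem{BE} M.~Belolipetsky and V.~Emery, \emph{On volumes of arithmetic quotients of $PO(n,1)^\circ$, $n$ odd}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 541--570.

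\bibitem{BDR} N.~Bogachev, S.~Douba and J.~Raimbault, \emph{Infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$}, arXiv:2309.07691.

\bibitem{BK} N.~Bredon and R.~Kellerhals, \emph{Hyperbolic Coxeter groups and minimal growth rates in dimensions four and five}, arXiv:2008.10961.

\bibitem{EK} V.~Emery and R.~Kellerhals, \emph{The three smallest compact arithmetic hyperbolic $5$--orbifolds}, Algebr. Geom. Topol. \textbf{13} (2013), 817--829.

\bibitem{GM} F.~W. Gehring and G.~J. Martin, \emph{Minimal co-volume hyperbolic lattices, I: The spherical points of a Kleinian group}, Ann. of Math. (2) \textbf{170} (2009), 123--161.

\bibitem{Hild} T.~Hild, \emph{The cusped hyperbolic orbifolds of minimal volume in dimensions less than ten}, J. Algebra \textbf{313} (2007), 208--222.

\bibitem{Jacquemet} M.~Jacquemet, \emph{The inradius of a hyperbolic truncated $n$--simplex}, Discrete Comput. Geom. \textbf{51} (2014), 997--1016.

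\bibitem{JKRT} N.~W. Johnson, R.~Kellerhals, J.~G. Ratcliffe and S.~T. Tschantz, \emph{The size of a hyperbolic Coxeter simplex}, Transform. Groups \textbf{4} (1999), 329--353.

\bibitem{Kap} I.~M. Kaplinskaja, \emph{Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes \textbf{15} (1974), 88--91.

\bibitem{Lanner} F.~Lann\'er, \emph{On complexes with transitive groups of automorphisms}, Comm. S\'em. Math. Univ. Lund \textbf{11} (1950), 1--71.

\bibitem{Makarov} V.~S. Makarov, \emph{The Fedorov groups of four-dimensional and five-dimensional Lobachevskii space}, Studies in General Algebra, no.~1, Kishinev State Univ., 1968, 120--129.

\bibitem{MM} T.~H. Marshall and G.~J. Martin, \emph{Minimal co-volume hyperbolic lattices, II: Simple torsion in a Kleinian group}, Ann. of Math. (2) \textbf{176} (2012), 261--301.

\bibitem{Miyamoto} Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

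\bibitem{Siegel} C.~L. Siegel, \emph{Some remarks on discontinuous groups}, Ann. of Math. (2) \textbf{46} (1945), 708--718.

\bibitem{Vinberg} E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
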